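\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand\Re{\mathop{\mathrm{Re}}\nolimits}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[An inverse theorem for the Wehrl entropy bound]{A sharp dimension-free inverse theorem\\ for the Wehrl entropy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stability theorems for the Wehrl entropy describe the states whose entropy is close to the minimum. We treat deficits of arbitrary size. If the entropy of a state on any number of modes exceeds the minimum by $K$, then the state has weight at least $\frac12e^{-K}$ on the vectors with at most $16(K+1)$ quanta above a single coherent state. This follows from a refinement of Lieb's $L^p$ inequality in which the constant and the exponent are optimal and which holds for all $p>1$ and in all dimensions. We deduce global forms of the Faber--Krahn inequality for the short-time Fourier transform, of the generalized Wehrl bound and of the log-Sobolev inequality for entire functions. A second argument gives an inverse theorem for the symmetric representations of $SU(n)$, uniformly in $n$ and in the degree.
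\end{abstract}

\maketitle

\section{Introduction and main result}

Let $d\geq1$. We label the points $(x_0,\omega_0)$ of the phase space $\R^d\times\R^d$ by $z=\sqrt\pi\,(x_0+i\omega_0)\in\C^d$ and write $dz:=dx_0\,d\omega_0$, so that $\int_{\C^d}e^{-|z|^2}dz=1$. The coherent states are
$$
\phi_z(x):=2^{d/4}e^{2\pi i\omega_0\cdot x}e^{-\pi|x-x_0|^2},\qquad x\in\R^d .
$$
The Husimi function of a density matrix $\rho$ on $L^2(\R^d)$, that is, of an operator $\rho\geq0$ with $\Tr\rho=1$, is the probability density
$$
u_\rho(z):=\langle\phi_z,\rho\,\phi_z\rangle .
$$
Wehrl \cite{We} conjectured, and Lieb \cite{Li} proved, that the deficit
$$
\delta[\rho]:=-\int_{\C^d}u_\rho\ln u_\rho\,dz-d
$$
is nonnegative. By Carlen's work \cite{Ca} it vanishes only for coherent states. Frank, Nicola and Tilli \cite{FNT} made this quantitative by showing that $\delta[\rho]\geq c_d\,(1-T[\rho])$, where $T[\rho]:=\max u_\rho$ is the largest overlap of $\rho$ with a coherent state.

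A bound of this kind says nothing once the deficit exceeds a constant. It is natural to ask what a state with $\delta[\rho]=100$ looks like, and to ask for an answer that does not deteriorate as the number of modes grows. There are two simple ways to produce such states. One may superpose or mix $n$ distant coherent states, at a cost of $\ln n$. One may also add $k$ quanta to a coherent state, at a cost of at most $k$. In high dimensions the second operation can destroy the overlap with every coherent state: the state with Bargmann transform $(2d)^{-1/2}(z_1^2+\dots+z_d^2)$ has $\delta\leq2$ and $T=2/(e^2d)$.

Our main result says that every state contains a piece of the size that these two operations predict. Let
$$
N_z:=\frac1{4\pi}\,(-i\nabla-2\pi\omega_0)^2+\pi|x-x_0|^2-\frac d2
$$
be the operator that counts the quanta above $\phi_z$. Its eigenvalues are $0,1,2,\dots$, and its kernel is spanned by $\phi_z$. We set
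\begin{equation}\label{eq:M}
M[\rho]:=\sup_{z\in\C^d}\Tr\Big[\rho\,\big(\tfrac{15}{16}\big)^{N_z}\Big].
\end{equation}
This is an overlap with coherent states in which excitations are allowed, each at the price of a fixed factor.

\begin{theorem}\label{thm:entropy}
For all $d\geq1$ and all density matrices $\rho$ on $L^2(\R^d)$,
\begin{equation}\label{eq:entropy}
-\int_{\C^d}u_\rho\ln u_\rho\,dz\;\geq\; d+\ln\frac1{M[\rho]}\,.
\end{equation}
In particular, if $\delta[\rho]\leq K$, then there is a $z\in\C^d$ such that
\begin{equation}\label{eq:weight}
\Tr\big[\rho\,\mathbf 1\big(N_z\leq16(K+1)\big)\big]\geq\tfrac12\,e^{-K}.
\end{equation}
\end{theorem}

\begin{remarks}\label{rem:1}
(a) The coefficient of $\ln(1/M[\rho])$ is optimal. Let $\rho$ be the uniform mixture of $n$ coherent states whose mutual distances tend to infinity. Then $\delta[\rho]\to\ln n$ and, since $\langle\phi_w,\theta^{N_z}\phi_w\rangle=e^{-(1-\theta)|z-w|^2}$, also $M[\rho]\to1/n$.\\
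(b) The example above shows that $M[\rho]$ cannot be replaced by any power of $T[\rho]$ that is independent of $d$. We have not found the smallest number that can replace $15/16$ in \eqref{eq:M}. The first excited state shows that it is at least $e^{-\gamma_E}\approx0.56$, where $\gamma_E$ is Euler's constant.\\
(c) Let $D[\rho]$ be the distance in trace norm from $\rho$ to the set of coherent projections. We have $1-T[\rho]\leq16(1-M[\rho])$ and, by \cite{FNT}, $D[\rho]^2\leq4(1-T[\rho])$. Thus $\delta[\rho]\geq D[\rho]^2/64$. This is the entropy bound of \cite{FNT} with a constant that does not depend on the dimension.
\end{remarks}

Theorem \ref{thm:entropy} is the limit $p\to1$ of a family of inequalities. Lieb obtained the entropy bound from
\begin{equation}\label{eq:lieb}
\int_{\C^d}u_\rho^p\,dz\leq p^{-d},\qquad p\geq1
\end{equation}
(see \cite{Li,Ca}), and trivially $\int u_\rho^p\,dz\leq T[\rho]^{p-1}$. The product of these two bounds is not an upper bound. It becomes one when $T$ is replaced by $M$.

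\begin{theorem}\label{thm:main}
For all $d\geq1$, all $p>1$ and all density matrices $\rho$ on $L^2(\R^d)$,
\begin{equation}\label{eq:main}
p^{-d}\,M[\rho]^{C_p}\;\leq\;\int_{\C^d}u_\rho^p\,dz\;\leq\;p^{-d}\,M[\rho]^{p-1},
\end{equation}
where $C_p:=p\max\{1,16\ln p\}$.
\end{theorem}

\begin{remarks}
(a) The constant and the exponent in the upper bound are optimal. The states in Remark \ref{rem:1}(a) saturate it in the limit, for every $n$.\\
(b) The lower bound is elementary. It shows that $M[\rho]$ is the right quantity: for $p>1$ the R\'enyi--Wehrl deficit $(1-p)^{-1}\ln(p^d\int u_\rho^p\,dz)$ is comparable to $\ln(1/M[\rho])$ over its whole range, with constants that depend only on $p$. For $p=1$ there is no such converse, since a small part of a state can carry infinite entropy.
\end{remarks}

Besides \cite{FNT}, stability has been proved for the Faber--Krahn inequality of Nicola and Tilli \cite{NiTi} in \cite{GGRT}, and for the $SU(n)$ inequality of Lieb and Solovej \cite{LiSo} in \cite{NRT,GFOC}. These results bound a distance to the set of optimizers, so they concern small deficits, and their constants are allowed to depend on the dimension. The dimension-free $L^2$ stability of the Gaussian log-Sobolev inequality \cite{DEFFL} also concerns small deficits. Our theorems are closer in spirit to the inverse theorems of additive combinatorics, such as \cite{GGMT}.

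The work nearest to our method is that of Eldan, Lehec and Shenfeld \cite{ELS}. They used the F\"ollmer process, see also \cite{Le}, to show that measures with small log-Sobolev deficit are close to Gaussian mixtures, with an estimate that depends on the dimension. Formula \eqref{eq:deficit} below is a variant of their expression for the deficit. The link between the Wehrl and log-Sobolev inequalities is due to Carlen \cite{Ca}, and differentiation in the exponent goes back to Gross \cite{Gr}; for Wehrl entropies see also \cite{Bo}. We add two ingredients. Plurisubharmonicity turns a second moment of the Husimi function into a lower bound for \eqref{eq:M}. A double application of the Gibbs inequality then finds a single center $z$ with no loss in the exponent.

Theorems \ref{thm:entropy} and \ref{thm:main} are proved in Section \ref{sec:proof}. In Section \ref{sec:fk} we pass to the Faber--Krahn inequality and to general convex functionals. Section \ref{sec:sun} treats $SU(n)$ by a different argument, which is limited to $p=2$ and does not give the best exponent. Section \ref{sec:lsi} contains the application to entire functions.

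\section{Proof of the main result}\label{sec:proof}

All integrals in this section are over $\C^d$ with respect to $dz$. We write $\gamma_t(z):=t^{-d}e^{-|z|^2/t}$ and $\gamma:=\gamma_1$, so that $\gamma_s*\gamma_t=\gamma_{s+t}$.

By the spectral theorem and the Bargmann transform,
$$
u_\rho=P_\rho\,\gamma,\qquad P_\rho=\sum_jp_j|F_j|^2,
$$
where $p_j\geq0$, $\sum_jp_j=1$, and the $F_j$ are entire with $\int|F_j|^2\gamma=1$. In particular, $\ln P_\rho$ is plurisubharmonic. For a function $P\geq0$, a point $z\in\C^d$ and $0<\theta\leq1$ we define
$$
P^z(w):=P(z+w)\,\frac{\gamma(z+w)}{\gamma(w)},\qquad G_P(\theta,z):=\int P^z\gamma_\theta .
$$
Completing the square gives
\begin{equation}\label{eq:G}
G_P(\theta,z)=e^{-(1-\theta)|z|^2}\,(P*\gamma_\theta)\big((1-\theta)z\big).
\end{equation}
The eigenspace of $N_0$ with eigenvalue $k$ corresponds to the homogeneous polynomials of degree $k$, and phase space translations of $\rho$ translate $u_\rho$. Therefore
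\begin{equation}\label{eq:trace}
G_{P_\rho}(\theta,z)=\Tr\big[\rho\,\theta^{N_z}\big].
\end{equation}

Since we will take powers of $P_\rho$, we need a larger class of functions. Let $\mathcal P$ be the set of smooth functions $P$ on $\C^d$ such that $\inf P>0$, $\int P\gamma=1$, $\ln P$ is plurisubharmonic, and $P$ and each of its derivatives grow at most polynomially. For $P\in\mathcal P$ we put
$$
\delta(P):=-\int P\gamma\ln(P\gamma)-d,\qquad M(P):=\sup_zG_P\big(\tfrac{15}{16},z\big).
$$

\begin{lemma}\label{lem:convex}
Let $P\in\mathcal P$ and $z\in\C^d$. Then $G_P(\theta,z)$ is nondecreasing in $\theta$, and
$$
G_P(\theta,z)\geq\theta^{\,\nu},\qquad\text{where}\quad \nu:=\int|w-z|^2P(w)\gamma(w)\,dw-d .
$$
\end{lemma}

\begin{proof}
The function $\ln P^z$ differs from a translate of $\ln P$ by an affine function, so it is plurisubharmonic. Hence $P^z$ is subharmonic, which gives the monotonicity. The function
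$$
\C\ni\zeta\mapsto\int P^z(e^{\zeta/2}w)\,\gamma(w)\,dw
$$
is an average of log-subharmonic functions and therefore log-subharmonic. By rotation invariance it depends only on $\Re\zeta$. Thus $\ln G_P(\theta,z)$ is a convex function of $\ln\theta$. At $\theta=1$ it vanishes and has derivative $\int(|w|^2-d)P^z\gamma=\nu$. The claim follows since a convex function lies above its tangents.
\end{proof}

We will use the Gibbs inequality, which is an instance of Jensen's inequality: if $\mu,\mu'$ are probability measures and $h>0$, then
\begin{equation}\label{eq:gibbs}
\int\ln h\,d\mu\leq\mathcal D(\mu\,|\,\mu')+\ln\int h\,d\mu',\qquad\text{where}\quad\mathcal D(\mu\,|\,\mu'):=\int\ln\frac{d\mu}{d\mu'}\,d\mu .
\end{equation}
The following proposition is the core of the paper.

\begin{proposition}\label{prop:core}
For every $P\in\mathcal P$ one has $M(P)\geq e^{-\delta(P)}$.
\end{proposition}

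\begin{proof}
The conditions defining $\mathcal P$ justify all differentiations and integrations by parts below, and they make all expectations finite. We write $\bar\partial$ for the vector $(\partial/\partial\bar z_1,\dots,\partial/\partial\bar z_d)$ and $\mathcal L:=\sum_j\partial^2/\partial z_j\partial\bar z_j$, so that $\partial_t\gamma_t=\mathcal L\gamma_t$.

\medskip
\noindent\textsc{Step I.} \emph{A formula for the deficit.} For $0<t\leq1$ let $f_t:=P*\gamma_{1-t}$, with $f_1=P$, and
$$
H(t):=\int f_t\ln f_t\,\gamma_t,\qquad V(t):=\int\frac{|\bar\partial f_t|^2}{f_t}\,\gamma_t,\qquad\mathcal N:=\int(|w|^2-d)P\gamma .
$$
Since $\partial_tf_t=-\mathcal Lf_t$, an integration by parts gives $H'=V$. Moreover $H(0+)=0$, because $(P*\gamma)(0)=1$. For $t<t'$ we have $f_t=f_{t'}*\gamma_{t'-t}$, so the Cauchy--Schwarz inequality gives
$$
\frac{|\bar\partial f_t|^2}{f_t}\leq\frac{|\bar\partial f_{t'}|^2}{f_{t'}}*\gamma_{t'-t}\,.
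$$
Hence $V$ is nondecreasing. Finally, $\mathcal L\ln P\geq0$ implies $V(1)\leq\int(\mathcal LP)\gamma=\mathcal N$. The function
$$
\eta(t):=\mathcal N-V(t)
$$
is therefore nonnegative and nonincreasing, and
\begin{equation}\label{eq:deficit}
H(t)=t\,\mathcal N-\int_0^t\eta,\qquad\qquad\delta(P)=\mathcal N-H(1)=\int_0^1\eta .
\end{equation}

\medskip
\noindent\textsc{Step II.} \emph{Conditioning.} Fix $s:=3/10$. Let $(A,B)$ be a pair of random vectors in $\C^d$ whose joint law $\mu$ has the density
$$
P(a+b)\,\gamma_s(a)\,\gamma_{1-s}(b).
$$
The densities of $A$ and $B$ are $f_s\gamma_s$ and $f_{1-s}\gamma_{1-s}$. Let $v:=\bar\partial\ln f_{1-s}$. Integration by parts gives
\begin{equation}\label{eq:mean}
\E[A\,|\,B=b]=s\,v(b),\qquad\text{and we have}\qquad\E|v(B)|^2=V(1-s).
\end{equation}
The vector $A-s(A+B)$ is independent of $A+B$ and has density $\gamma_{s(1-s)}$, while $A+B$ has density $P\gamma$. It follows that $\E|A|^2=sd+s^2\mathcal N$. Consequently the function
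$$
n(b):=s^{-1}\,\E\big[\,|A-sv(b)|^2\,\big|\,B=b\big]-d
$$
satisfies
\begin{equation}\label{eq:n}
\E\,n(B)=s\,\eta(1-s).
\end{equation}

Given $B=b$, the vector $A/\sqrt s$ has density $P_b\gamma$, where
$$
P_b(w):=\frac{P(b+\sqrt s\,w)}{f_{1-s}(b)}
$$
belongs to $\mathcal P$. We apply Lemma \ref{lem:convex} to $P_b$ at the point $\sqrt s\,z$, with $\theta_1:=e^{-1/4}$. By \eqref{eq:mean} the exponent $\nu$ equals $n(b)+s|v(b)-z|^2$, so
$$
G_{P_b}(\theta_1,\sqrt s\,z)\geq\exp\Big(-\tfrac14\,n(b)-\tfrac s4\,|v(b)-z|^2\Big).
$$
On the other hand, \eqref{eq:G} and the semigroup property give
$$
\E\,G_{P_B}(\theta_1,\sqrt s\,z)=G_P(\theta_2,z),\qquad\theta_2:=1-s(1-\theta_1).
$$
Since $\theta_2<0.934<15/16$, the monotonicity in Lemma \ref{lem:convex} yields
\begin{equation}\label{eq:anyz}
M(P)\geq\E\exp\Big(-\tfrac14\,n(B)-\tfrac s4\,|v(B)-z|^2\Big)\qquad\text{for all }z\in\C^d .
\end{equation}

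\medskip
\noindent\textsc{Step III.} \emph{Finding the center.} We compare $\mu$ with two other laws. Let $\mu_1$ be the product of the marginals of $\mu$. Let $\mu_2$ have the density $\gamma_s(a-sv(b))\,f_{1-s}(b)\gamma_{1-s}(b)$. Define
$$
c(a,b):=\ln\frac{\gamma_s(a-sv(b))}{\gamma_s(a)}=2\Re\big(a\cdot\overline{v(b)}\big)-s|v(b)|^2
$$
and
$$
k(a,b):=e^{\frac12c(a,b)-\frac14n(b)},\qquad Z(a):=\E\,k(a,B).
$$
The function $h(a,b)=k(a,b)/Z(a)$ has integral $1$ with respect to $\mu_1$. By \eqref{eq:gibbs},
\begin{equation}\label{eq:gibbs1}
\E\Big[\tfrac12c(A,B)-\tfrac14n(B)-\ln Z(A)\Big]\leq\mathcal D(\mu\,|\,\mu_1).
\end{equation}
Next we take $h(a,b)=Z(a)e^{-c(a,b)/2}$. If $B'$ is an independent copy of $B$, then
\begin{align*}
\int h\,d\mu_2&=\E\Big[e^{-\frac14n(B')}\int\sqrt{\gamma_s(a-sv(B))\,\gamma_s(a-sv(B'))}\;da\Big]\\
&=\E\exp\Big(-\tfrac14\,n(B')-\tfrac s4\,|v(B')-v(B)|^2\Big)\leq M(P),
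\end{align*}
where we used \eqref{eq:anyz} with $z=v(B)$. Thus \eqref{eq:gibbs} gives
\begin{equation}\label{eq:gibbs2}
\E\Big[\ln Z(A)-\tfrac12c(A,B)\Big]\leq\mathcal D(\mu\,|\,\mu_2)+\ln M(P).
\end{equation}
Adding \eqref{eq:gibbs1} and \eqref{eq:gibbs2}, we arrive at
\begin{equation}\label{eq:sum}
\ln\frac1{M(P)}\leq\mathcal D(\mu\,|\,\mu_1)+\mathcal D(\mu\,|\,\mu_2)+\tfrac14\,\E\,n(B).
\end{equation}

\medskip
\noindent\textsc{Step IV.} \emph{Conclusion.} By \eqref{eq:mean} we have $\E\,c(A,B)=sV(1-s)$. Using \eqref{eq:deficit} we find
\begin{align*}
\mathcal D(\mu\,|\,\mu_1)&=H(1)-H(1-s)-H(s)=\int_0^s\eta-\int_{1-s}^1\eta,\\
\mathcal D(\mu\,|\,\mu_2)&=H(1)-H(1-s)-sV(1-s)=s\,\eta(1-s)-\int_{1-s}^1\eta .
\end{align*}
We insert these identities and \eqref{eq:n} into \eqref{eq:sum}. Since $\eta\geq0$,
$$
\ln\frac1{M(P)}\leq\int_0^s\eta+\frac{5s}4\,\eta(1-s).
$$
Our choice of $s$ gives $5s/4=3/8<2/5=1-2s$. As $\eta$ is nonincreasing, the last term is at most $\int_s^{1-s}\eta$. Hence $\ln(1/M(P))\leq\int_0^1\eta=\delta(P)$.
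\end{proof}

We now apply the proposition to the powers of a Husimi function.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r\geq1$ and any $z\in\C^d$, a change of variables gives
\begin{equation}\label{eq:J}
J(r):=r^d\int u_\rho^r=\int P_\rho^z(w/\sqrt r)^r\,\gamma(w)\,dw .
\end{equation}
By Jensen's inequality and \eqref{eq:trace}, $J(p)\geq(\Tr[\rho\,p^{-N_z}])^p$. With $\kappa:=\max\{1,16\ln p\}$ we have $1/p\geq(15/16)^\kappa$. A second use of Jensen's inequality gives $J(p)\geq M[\rho]^{p\kappa}$, which is the lower bound in \eqref{eq:main}.

We turn to the upper bound. Both of its sides are continuous in $\rho$ with respect to the trace norm, because $0\leq u_\rho\leq1$ and $\|u_\rho-u_{\rho'}\|_{L^1}\leq\Tr|\rho-\rho'|$. We may truncate $\rho$ to finitely many eigenspaces of $N_0$, add a small multiple of $|\phi_0\rangle\langle\phi_0|$, and normalize. So it suffices to consider the case where $P:=P_\rho$ is a polynomial with $\inf P>0$. Then
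$$
Q_r(w):=\frac{P(w/\sqrt r)^r}{J(r)}
$$
belongs to $\mathcal P$ for every $r\geq1$. Let $\ell(r):=-\ln J(r)$, so that $\ell(1)=0$. Since $Q_r(w)\gamma(w)=u_\rho(w/\sqrt r)^r/J(r)$ and
$$
\ell'(r)=-\frac dr-\frac{\int u_\rho^r\ln u_\rho}{\int u_\rho^r}\,,
$$
we have
\begin{equation}\label{eq:deltar}
\delta(Q_r)=r\ell'(r)-\ell(r).
\end{equation}

Next we estimate $M(Q_r)$. Put $\theta=15/16$ and $R(w):=P^z(\sqrt\theta\,w)$. The function $R$ is a finite sum of squared moduli of entire functions. Hence $R\gamma$ is the Husimi function of a positive operator, whose trace is $\int R\gamma=G_P(\theta,z)$. By Lieb's inequality \eqref{eq:lieb} for this operator,
$$
G_{Q_r}(\theta,\sqrt r\,z)=\frac1{J(r)}\int R(w/\sqrt r)^r\,\gamma(w)\,dw\leq\frac{G_P(\theta,z)^r}{J(r)}\,.
$$
Thus $M(Q_r)\leq M[\rho]^re^{\ell(r)}$. Proposition \ref{prop:core} and \eqref{eq:deltar} now give
$$
r\ln\frac1{M[\rho]}-\ell(r)\leq r\ell'(r)-\ell(r),\qquad\text{that is,}\qquad\ell'(r)\geq\ln\frac1{M[\rho]}\,.
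$$
Integrating from $1$ to $p$ we obtain $J(p)\leq M[\rho]^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
By \eqref{eq:main},
$$
\int u_\rho\,\frac{1-u_\rho^{p-1}}{p-1}\geq\frac{1-p^{-d}M[\rho]^{p-1}}{p-1}\,.
$$
The integrand is at most $-u_\rho\ln u_\rho$, and the right side tends to $d+\ln(1/M[\rho])$ as $p\to1$. This proves \eqref{eq:entropy}. For $k=16(K+1)$ we have
$$
\big(\tfrac{15}{16}\big)^{N_z}\leq\mathbf 1(N_z\leq k)+e^{-K-1}.
$$
If $\delta[\rho]\leq K$, it follows that $\sup_z\Tr[\rho\,\mathbf 1(N_z\leq k)]\geq(1-e^{-1})e^{-K}>\frac12e^{-K}$, which is \eqref{eq:weight}.
\end{proof}

\section{The Faber--Krahn inequality and generalized Wehrl entropies}\label{sec:fk}

For a set $\Omega\subset\C^d$ we denote by $|\Omega|$ its measure with respect to $dz$. Let $I(s)$ be the integral of $\gamma$ over the centered ball of measure $s$. The Faber--Krahn inequality of \cite{NiTi} says that $\int_\Omega u_\rho\,dz\leq I(|\Omega|)$.

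\begin{theorem}\label{thm:fk}
Let $\rho$ be a density matrix on $L^2(\R^d)$ and $0<|\Omega|<\infty$. Then
$$
\int_\Omega u_\rho\,dz\leq M[\rho]^{\kappa(|\Omega|)}\,I(|\Omega|),\qquad\text{where}\quad\kappa(s):=1-I(s)^{1/d}.
$$
\end{theorem}

For $d=1$ we have $\kappa(s)=e^{-s}$. Since $M[\rho]^\kappa\leq1-\kappa D[\rho]^2/64$, this contains the stability bound for the function in \cite{GGRT}. For fixed $s$, Stirling's formula shows that $\kappa(s)\to1-e^{-1/e}$ as $d\to\infty$. The exponent is therefore bounded below independently of the dimension.

\begin{proof}
We use the following fact, which comes from \cite{NiTi} and is stated for density matrices in any dimension in \cite[Section 2]{FNT}; see also \cite{KNOT}. The function $m(t):=|\{u_\rho>t\}|$ is locally absolutely continuous on $(0,\infty)$, and
$$
m'(t)\leq-\frac{d\,m(t)^{1-1/d}}{(d!)^{1/d}\,t}\qquad\text{for a.e. }t\in(0,T[\rho]).
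$$
The ball $\{|z|^2<y\}$ has measure $y^d/d!$. So this inequality says that the symmetric decreasing rearrangement of $u_\rho$ has the form $g(|z|)\gamma(z)$ with $g$ nondecreasing.

Let $\Omega^*$ be the centered ball of measure $|\Omega|$, and put $I:=I(|\Omega|)$ and $p:=I^{-1/d}>1$. The function $I^{-1}\gamma\,\mathbf 1_{\Omega^*}-\gamma_{1/p}$ has integral zero. It is nonnegative on $\Omega^*$, because $p^d=I^{-1}$, and negative outside. Since $g$ is nondecreasing,
$$
\frac1I\int_\Omega u_\rho\leq\frac1I\int_{\Omega^*}g\gamma\leq\int g\,\gamma_{1/p}\leq\Big(\int g^p\,\gamma_{1/p}\Big)^{1/p}=\Big(p^d\int u_\rho^p\Big)^{1/p}.
$$
By Theorem \ref{thm:main} the right side is at most $M[\rho]^{1-1/p}$.
\end{proof}

\begin{remark}
As in \cite[Section 3]{FNT}, one can pass from sets to convex functions. For $0<\tau<1$ the set $\{u_\rho>\tau\}$ has measure at most $1/\tau$, and $\kappa$ is decreasing. Applying Theorem \ref{thm:fk} to this set gives
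$$
\int(u_\rho-\tau)_+\leq\int\big(M[\rho]^{\kappa(1/\tau)}\gamma-\tau\big)_+\leq M[\rho]^{\kappa(1/\tau)}\int(\gamma-\tau)_+ .
$$
Let $\Phi:[0,1]\to\R$ be continuous and convex with $\Phi(0)=0$ and $\Phi'(0)>-\infty$. Integrating against the measure $\Phi''$ we obtain
$$
\int\Phi(\gamma)-\int\Phi(u_\rho)\geq\int_0^1\Big(1-M[\rho]^{\kappa(1/\tau)}\Big)\Big(\int(\gamma-\tau)_+\Big)\,\Phi''(d\tau).
$$
\end{remark}

\section{An inverse theorem for $SU(n)$ coherent states}\label{sec:sun}

Let $\mathcal H_k\subset(\C^n)^{\otimes k}$ be the subspace of symmetric tensors and $\Pi_k$ the orthogonal projection onto it. The coherent states are the vectors $\xi^{\otimes k}$ with $|\xi|=1$. For a density matrix $\rho$ on $\mathcal H_k$ we put $u_\rho(\xi):=\langle\xi^{\otimes k},\rho\,\xi^{\otimes k}\rangle$ and
$$
\mathcal R[\rho]:=\dim\mathcal H_{2k}\int u_\rho(\xi)^2\,d\xi=\Tr\big[(\rho\otimes\rho)\,\Pi_{2k}\big].
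$$
Here $d\xi$ is the uniform probability measure on the unit sphere, and the second equality is Schur's lemma. The case $\Phi(u)=u^2$ of the theorem of Lieb and Solovej \cite{LiSo} reads $\mathcal R[\rho]\leq1$. With $E_\xi:=1-|\xi\rangle\langle\xi|$, let $N_\xi$ be the sum of the copies of $E_\xi$ acting on the individual tensor factors. We define
$$
M_\theta[\rho]:=\sup_{|\xi|=1}\Tr\big[\rho\,\theta^{N_\xi}\big].
$$

\begin{theorem}\label{thm:sun}
For all $n,k\geq1$ and all density matrices $\rho$ on $\mathcal H_k$,
$$
M_{1/4}[\rho]^2\leq\mathcal R[\rho]\leq M_{1/4}[\rho]^{1/330}.
$$
\end{theorem}

A pure state is a homogeneous polynomial $F$ of degree $k$ with Bombieri norm $\|F\|=1$, and then $\mathcal R=\|F^2\|^2$. The spectral subspace $\{N_\xi\leq j\}$ consists of the multiples of the $(k-j)$th power of the linear form given by $\xi$. So if $\|F^2\|\geq e^{-K}$ with $K\geq1$, then $F$ has correlation $e^{-O(K)}$ with a power of a linear form times a polynomial of degree $O(K)$, where the implied constants are absolute.

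The proof compares two copies of $\rho$ factor by factor, as in the product test of Harrow and Montanaro \cite{HM}; see \cite{BJW} for the optimal analysis of that test in terms of the plain overlap. The idea of conditioning on agreement in some of the coordinates is familiar from direct product testing \cite{DS}. Let $S$ be the swap on $\C^n\otimes\C^n$ and $A:=(1-S)/2$.

\begin{lemma}\label{lem:two}
For every unit vector $\xi$,
$$
2^{-A}\leq\big(\tfrac54\big)^{E_\xi}\otimes\big(\tfrac78\big)^{E_\xi}\qquad\text{and}\qquad\big(\tfrac54\big)^{E_\xi}\otimes\big(\tfrac12\big)^{E_\xi}\leq2^{A}.
$$
\end{lemma}

\begin{proof}
We have $2^{-A}=(3+S)/4$ and $2^A=(3-S)/2$. All four operators fix $\xi\otimes\xi$. They preserve $\xi^\perp\otimes\xi^\perp$, where the claims follow from $35/32\geq1\geq5/8$. The remaining subspace is an orthogonal sum of invariant planes with bases $\xi\otimes\zeta$, $\zeta\otimes\xi$, where $\zeta\perp\xi$. On each of these planes the differences between the right and left sides are
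$$
\begin{pmatrix}1/8&-1/4\\-1/4&1/2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&-1/2\\-1/2&1/4\end{pmatrix},
$$
and both matrices are positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sun}]
\textsc{Step I.} \emph{The lower bound.} Let $\rho_j$ be the marginal of $\rho$ on $j$ factors. Sorting the permutations in $\Pi_{2k}$ by the number $j$ of factors that they exchange between the two copies, we find
$$
\mathcal R[\rho]=\sum_{j=0}^kq_j\Tr\rho_j^2\geq\Big(\sum_{j=0}^kq_j\langle\xi^{\otimes j},\rho_j\,\xi^{\otimes j}\rangle\Big)^2,\qquad q_j:=\binom kj^2\Big/\binom{2k}k .
$$
Measuring $E_\xi$ on every factor produces a random subset $Y\subset\{1,\dots,k\}$ with $|Y|=N_\xi$, whose law is invariant under permutations. The last sum is the probability that an independent uniform $k$-element subset of $\{1,\dots,2k\}$ avoids $Y$. Given $|Y|=m$, this probability is
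$$
\prod_{i=0}^{m-1}\frac{k-i}{2k-i}\geq\prod_{i=0}^{m-1}\frac{m-i}{2m-i}=\binom{2m}m^{-1}\geq4^{-m}.
$$
This proves $\mathcal R[\rho]\geq M_{1/4}[\rho]^2$.

\medskip
\noindent\textsc{Step II.} \emph{Conditioning.} For $k=1$ the upper bound follows from $\mathcal R[\rho]=\frac12(1+\Tr\rho^2)\leq M_{1/2}[\rho]\leq M_{1/4}[\rho]^{1/2}$. Let $k\geq2$, and split $\{1,\dots,k\}$ into two sets $U$ and $W$ with $|W|=\lfloor k/2\rfloor$. Let $A_i$ be the operator $A$ acting on the $i$th factors of the two copies, and put
$$
\Pi_U:=\prod_{i\in U}(1-A_i),\qquad\mathcal A:=\sum_{i\in W}A_i,\qquad g:=\Tr\big[(\rho\otimes\rho)\Pi_U\big]\geq\mathcal R[\rho].
$$
Measuring the commuting projections $A_1,\dots,A_k$ in the state $\rho\otimes\rho$ again produces a random subset with a permutation invariant law. Given that it has $m$ elements, it is contained in $W$ with probability at most $2^{-m}$. Therefore
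\begin{equation}\label{eq:exp}
\Tr\big[(\rho\otimes\rho)\,\Pi_U\,2^{\mathcal A}\big]\leq1 .
\end{equation}

The projection $1-A$ is a positive multiple of $\int|\zeta\otimes\zeta\rangle\langle\zeta\otimes\zeta|\,d\zeta$. Taking the partial trace over $U$ in both copies, we can thus write
$$
\omega:=g^{-1}\Tr_U\big[(\rho\otimes\rho)\Pi_U\big]=\int\rho_x\otimes\rho_x\,d\lambda(x),
$$
where $\lambda$ is a probability measure and the $\rho_x$ are density matrices on $\mathcal H_{|W|}$. Let $\sigma:=\int\rho_x\,d\lambda$ and $\sigma_0:=\Tr_U\rho$. Since $\Pi_U\leq1$,
\begin{equation}\label{eq:dom}
\omega\leq g^{-1}\sigma_0\otimes\sigma_0\qquad\text{and}\qquad\sigma\leq g^{-1}\sigma_0 .
\end{equation}
By \eqref{eq:exp}, the function $b(x):=\Tr[(\rho_x\otimes\rho_x)2^{\mathcal A}]$ satisfies $\int b\,d\lambda=\Tr[\omega\,2^{\mathcal A}]\leq1/g$.

\medskip
\noindent\textsc{Step III.} \emph{Decoupling the copies.} Let $\mathcal D$ now denote the quantum relative entropy. Both marginals of $\omega$ equal $\sigma$. By \eqref{eq:dom} and the operator monotonicity of the logarithm,
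$$
\mathcal D(\omega\,|\,\sigma\otimes\sigma)=\mathcal D(\omega\,|\,\sigma_0\otimes\sigma_0)-2\,\mathcal D(\sigma\,|\,\sigma_0)\leq\ln(1/g).
$$
Relative entropy does not increase when $\mathcal A$ is measured, so \eqref{eq:gibbs} gives
$$
\ln\Tr\big[(\sigma\otimes\sigma)2^{-\mathcal A}\big]\geq-\ln2\,\Tr[\omega\mathcal A]-\ln(1/g).
$$
By Jensen's inequality, $\ln2\,\Tr[\omega\mathcal A]\leq\ln\Tr[\omega2^{\mathcal A}]\leq\ln(1/g)$. Hence
\begin{equation}\label{eq:decoupled}
\int\Tr\big[(\rho_x\otimes\sigma)2^{-\mathcal A}\big]\,d\lambda(x)\geq g^2 .
\end{equation}

\medskip
\noindent\textsc{Step IV.} \emph{Conclusion.} Fix $x$. Let $\alpha$ be the one-factor marginal of $\rho_x$ and $\xi$ a unit eigenvector for its largest eigenvalue. In this step $N_\xi$ acts on the factors in $W$. Since $\Tr\alpha^2\leq\langle\xi,\alpha\xi\rangle$,
$$
\Tr[\rho_xN_\xi]\leq|W|\,(1-\Tr\alpha^2)=2\Tr\big[(\rho_x\otimes\rho_x)\mathcal A\big]\leq2\log_2b(x).
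$$
So $\Tr[\rho_x2^{-N_\xi}]\geq b(x)^{-2}$ by Jensen's inequality. We take tensor powers of the inequalities in Lemma \ref{lem:two}. The second one gives $\Tr[\rho_x(5/4)^{N_\xi}]\leq b(x)^3$, and then the first one gives
$$
\Tr\big[(\rho_x\otimes\sigma)2^{-\mathcal A}\big]\leq\min\big\{1,\,b(x)^3M_{7/8}[\sigma]\big\}\leq b(x)\,M_{7/8}[\sigma]^{1/3}.
$$
Inserting this into \eqref{eq:decoupled} we get $M_{7/8}[\sigma]\geq g^9$. By \eqref{eq:dom}, $M_{7/8}[\sigma_0]\geq g^{10}$.

It remains to return from $\sigma_0$ to $\rho$. For any $\xi$, and with $Y$ as in Step I, we have $\Tr[\sigma_0(7/8)^{N_\xi}]=\E\,(7/8)^{|Y\cap W|}$. Given $|Y|=m$, this expectation is the $m$th elementary symmetric mean of $k$ numbers, of which $|W|\geq k/3$ equal $7/8$ and the others equal $1$. By Maclaurin's inequality it is at most $(23/24)^m$. Thus $M_{23/24}[\rho]\geq\mathcal R[\rho]^{10}$. Since $(23/24)^{33}<1/4$, Jensen's inequality gives $M_{1/4}[\rho]\geq\mathcal R[\rho]^{330}$.
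\end{proof}

\section{A logarithmic Sobolev inequality for entire functions}\label{sec:lsi}

Let $\mathcal F^2$ be the space of entire functions on $\C^d$ with $\|F\|^2:=\int|F|^2\gamma\,dz<\infty$. For normalized $F$ whose holomorphic gradient $\partial F$ has components in $\mathcal F^2$, the log-Sobolev inequality for entire functions states that
$$
\delta_{\rm LS}(F):=\int_{\C^d}|\partial F|^2\gamma\,dz-\int_{\C^d}|F|^2\ln|F|^2\,\gamma\,dz\geq0 .
$$
The optimizers are the exponentials of affine functions, and a quantitative version for small deficits was given in \cite{FNT}. For deficits of any size we have the following.

\begin{theorem}
Let $F$ be as above with $\delta_{\rm LS}(F)\leq K$. Then there are $\beta\in\C^d$ and a polynomial $Q$ of degree at most $16(K+1)$ such that $F_0(w):=Q(w)e^{\beta\cdot w}$ satisfies
$$
\|F_0\|=1\qquad\text{and}\qquad|\langle F_0,F\rangle|^2\geq\tfrac12\,e^{-K}.
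$$
\end{theorem}

\begin{proof}
The function $|F|^2\gamma$ is the Husimi function of a pure state $\rho$. Expanding in monomials we see that $\int|\partial F|^2\gamma=\int(|z|^2-d)|F|^2\gamma$, so $\delta_{\rm LS}(F)=\delta[\rho]$. Take $z$ as in \eqref{eq:weight}. The map
$$
(U_zF)(w):=F(z+w)\,e^{-\bar z\cdot w-|z|^2/2}
$$
is unitary on $\mathcal F^2$, and $|U_zF|^2=P_\rho^z$. By \eqref{eq:trace}, the left side of \eqref{eq:weight} is the squared norm of the projection of $U_zF$ onto the polynomials of degree at most $16(K+1)$. We normalize this projection and apply $U_z^{-1}=U_{-z}$. The result is a function $F_0$ of the required form, with $\beta=\bar z$.
\end{proof}

\begin{thebibliography}{DEFFL}

\bibitem[BJW]{BJW} J. Beckey, F. G. Jeronimo and P. Wu, \emph{An optimal analysis of the product test}. Preprint (2026), arXiv:2607.21477.

\bibitem[Bo]{Bo} B. G. Bodmann, \emph{A lower bound for the Wehrl entropy of quantum spin with sharp high-spin asymptotics}. Comm. Math. Phys. \textbf{250} (2004), 287--300.

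\bibitem[Ca]{Ca} E. A. Carlen, \emph{Some integral identities and inequalities for entire functions and their application to the coherent state transform}. J. Funct. Anal. \textbf{97} (1991), 231--249.

\bibitem[DS]{DS} I. Dinur and D. Steurer, \emph{Direct product testing}. In: 29th IEEE Conference on Computational Complexity (2014), 188--196.

\bibitem[DEFFL]{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}. Camb. J. Math. \textbf{13} (2025), 359--430.

\bibitem[ELS]{ELS} R. Eldan, J. Lehec and Y. Shenfeld, \emph{Stability of the logarithmic Sobolev inequality via the F\"ollmer process}. Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 2253--2269.

\bibitem[FNT]{FNT} R. L. Frank, F. Nicola and P. Tilli, \emph{The generalized Wehrl entropy bound in quantitative form}. Preprint, arXiv (July 2023).

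\bibitem[GO]{GFOC} M. \'A. Garc\'ia-Ferrero and J. Ortega-Cerd\`a, \emph{Stability of the generalized Wehrl entropy and the local concentration of homogeneous polynomials}. Preprint (2026), arXiv:2603.14568.

\bibitem[GGRT]{GGRT} J. G\'omez, A. Guerra, J. P. G. Ramos and P. Tilli, \emph{Stability of the Faber--Krahn inequality for the short-time Fourier transform}. Invent. Math. \textbf{236} (2024), 779--836.

\bibitem[GGMT]{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}. Ann. of Math. (2) \textbf{201} (2025), 515--549.

\bibitem[Gr]{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}. Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem[HM]{HM} A. W. Harrow and A. Montanaro, \emph{Testing product states, quantum Merlin--Arthur games and tensor optimization}. J. ACM \textbf{60} (2013), Art. 3.

\bibitem[KNOT]{KNOT} A. Kulikov, F. Nicola, J. Ortega-Cerd\`a and P. Tilli, \emph{A monotonicity theorem for subharmonic functions on manifolds}. Preprint, arXiv (2022).

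\bibitem[Le]{Le} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}. Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 885--899.

\bibitem[Li]{Li} E. H. Lieb, \emph{Proof of an entropy conjecture of Wehrl}. Comm. Math. Phys. \textbf{62} (1978), 35--41.

\bibitem[LS]{LiSo} E. H. Lieb and J. P. Solovej, \emph{Proof of the Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states}. Comm. Math. Phys. \textbf{348} (2016), 567--578.

\bibitem[NRT]{NRT} F. Nicola, F. Riccardi and P. Tilli, \emph{The Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states: cases of equality and stability}. Preprint, arXiv.

\bibitem[NT]{NiTi} F. Nicola and P. Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}. Invent. Math. \textbf{230} (2022), 1--30.

\bibitem[We]{We} A. Wehrl, \emph{On the relation between classical and quantum-mechanical entropy}. Rep. Math. Phys. \textbf{16} (1979), 353--358.

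\end{thebibliography}

\end{document}
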